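\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\gin{\operatorname{in}}
\def\supp{\operatorname{supp}}
\def\conv{\operatorname{conv}}
\def\Nset{{\mathbb N}}
\def\Zset{{\mathbb Z}}
\def\Rset{{\mathbb R}}
\def\abf{{\mathbf a}}
\def\bbf{{\mathbf b}}
\def\pbf{{\mathbf p}}
\def\qbf{{\mathbf q}}
\def\sbf{{\mathbf s}}
\def\ubf{{\mathbf u}}
\def\vbf{{\mathbf v}}
\def\wbf{{\mathbf w}}
\def\xbf{{\mathbf x}}
\def\Acal{{\mathcal A}}
\def\Bcal{{\mathcal B}}
\def\Pcal{{\mathcal P}}
\def\Ucal{{\mathcal U}}
\def\Vcal{{\mathcal V}}
\def\Wcal{{\mathcal W}}

\begin{document}

\title{Gr\"obner bases of toric ideals beyond the simplicial case}
\author{Claude}
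\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be an arbitrary homogeneous toric ideal of multiplicity $e$. For every term order we show that a standard monomial has fewer than $e$ factors outside some face of the associated triangulation, and that the initial ideal contains the $e$-th power of its radical. For every reverse lexicographic order, no variable occurs to a power greater than $e$ in a minimal generator of the initial ideal. The same holds for minimal binomial generators of $I$. These bounds are sharp and do not depend on the dimension.
\end{abstract}

\section*{Introduction}

The multiplicity $e$ of a homogeneous prime ideal was long expected to control the degrees of its equations. Eisenbud and Goto \cite{EG} conjectured that a prime of codimension $c$ without linear forms has Castelnuovo-Mumford regularity at most $e-c+1$. In generic coordinates this would bound the reverse lexicographic Gr\"obner basis \cite{BS}. The conjecture is true for curves \cite{GLP} and false in general \cite{MP}. For toric ideals it is open, and so is its weaker consequence that the ideal is generated in degree at most $e$ \cite[Conjecture 4.1]{St2}. Peeva and Sturmfels \cite{PS} settled the toric case of codimension two. In general, Sturmfels \cite[Lemma 4.6]{St2} bounded the degrees in every reduced Gr\"obner basis by $ce$. A recent bound on the regularity in terms of $e$ alone is $e^e(e-1)$ \cite{CH}.

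Hellus, Hoa and St\"uckrad \cite{HHS} studied simplicial toric ideals in their natural coordinates. They bounded the reverse lexicographic Gr\"obner basis by $\max\{2,\,2(e-c)-1\}$ and conjectured the bound $e-c+1$. Their argument depends on the fact that the variables attached to the vertices of the simplex form a system of parameters. For other polytopes this is false, and the bound $e-c+1$ itself fails, even when the vertices are the last variables (Example \ref{scroll}). What can still be expected is the following strengthening of the toric case of \cite[Conjecture 4.1]{St2}.

\smallskip
{\bf Conjecture}: {\it For every term order, a minimal Gr\"obner basis of a homogeneous toric ideal has degree at most $e$.}
\smallskip

We do not prove this conjecture, nor the Eisenbud-Goto conjecture for toric ideals. We do obtain the conjectured constant $e$, for all toric ideals, in two weaker forms. Theorem \ref{main} holds for every term order and bounds by $e$ the part of a leading monomial that lies outside a face of the associated triangulation. Theorem \ref{revlex} holds for every reverse lexicographic order and bounds each single exponent by $e$. Together they bound the total degree by $de$, where $d$ is the Krull dimension. This improves $ce$ whenever $c>d$. The loss comes only from adding up at most $d-1$ exponents, each of which is bounded sharply.

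In Section \ref{B} we consider the total degree. We prove the Eisenbud-Goto bound for those leading monomials that involve no vertex. We also prove the bound $e$ for minimal generators that satisfy a convexity condition.

The main tool is a walk on a set of exactly $e$ points. For a single simplex it is the pigeonhole argument in a finite abelian group that goes back to Gomory \cite{Go} and is used in \cite{HS}. The points come from Stanley's decomposition of a cone \cite{Sta}. The rule for moving between them is modelled on the construction of resultant matrices by Canny and Emiris \cite{CE}. An algebraic relative is the description of the initial terms of the Chow form in \cite{KSZ}. A different way of trading the codimension for the dimension is the sparsity method of integer programming \cite{ES,LPSX}. Its bounds depend on the dimension, whereas our two sharp bounds do not.

\smallskip
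{\it Notation}: Vectors are printed in bold. For $\ubf\in\Nset^n$ we write $\xbf^\ubf=x_1^{u_1}\cdots x_n^{u_n}$ and $|\ubf|=\sum u_i$. For a set of indices $\tau$ we put $|\ubf|_\tau=\sum_{i\notin\tau}u_i$, the number of factors of $\xbf^\ubf$ {\it outside} $\tau$. Inequalities between vectors are meant coordinatewise. A monomial is {\it standard} if it does not belong to the initial ideal.

\section{Bounds}\label{A}

Let $\Acal=\{\abf_1,\dots,\abf_n\}$ be a set of distinct vectors that generates $\Zset^d$ as a group. We assume that there is a linear form $\deg$ with $\deg\abf_i=1$ for all $i$. Let $S=\Nset\Acal$, let $C$ be the real cone spanned by $\Acal$, and let $\Pcal=\conv\Acal$. Write $A\ubf=\sum u_i\abf_i$. Over an arbitrary field $K$, the toric ideal $I_\Acal\subset K[x_1,\dots,x_n]$ is spanned by the binomials $\xbf^\ubf-\xbf^\vbf$ with $A\ubf=A\vbf$. The {\it fiber} of $\bbf\in S$ is the set of monomials $\xbf^\ubf$ with $A\ubf=\bbf$. Put
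$$c=n-d,\qquad e=\deg K[S].$$
Then $e$ is the normalized volume of $\Pcal$ \cite[Theorem 4.16]{St1}. If $\Bcal\subseteq\Acal$, the toric variety of $\Bcal$ is a linear projection of that of $\Acal$, so its degree is at most $e$. Hence we may pass to a subset of $\Acal$, replacing $\Zset^d$ by the lattice it generates, without increasing $e$.

We recall some facts from \cite[Chapters 1 and 8]{St1}. A generic weight $\omega\in\Rset^n$ defines a regular triangulation $\Delta$ of $\Pcal$, which we view as a simplicial complex of sets of indices, including $\emptyset$. For $\bbf\in C$, the minimum
$$g(\bbf)=\min\{\omega\cdot\wbf\mid \wbf\in\Rset_{\ge0}^n,\ A\wbf=\bbf\}$$
is attained exactly at the unique $\wbf$ whose support is a face of $\Delta$. For every term order there is such an $\omega$ with $\gin(I_\Acal)=\gin_\omega(I_\Acal)$. The radical of $\gin(I_\Acal)$ is then the Stanley-Reisner ideal of $\Delta$.

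For a facet $\sigma$ of $\Delta$ let $e_\sigma=|\det(\abf_i)_{i\in\sigma}|$. For any face $\tau$ let
$$e(\tau)=\sum_{\sigma\supseteq\tau}e_\sigma,$$
where the sum is over facets. This is the normalized volume of the star of $\tau$, so $1\le e(\tau)\le e(\emptyset)=e$.

\begin{Theorem}\label{main}
Fix any term order and let $\Delta$ be the associated triangulation. For every standard monomial $\xbf^\ubf$ there is a face $\tau$ of $\Delta$ such that $|\ubf|_\tau<e(\tau)$.
\end{Theorem}

The theorem follows at once from the next lemma, since a monomial $\xbf^\pbf$ as in the lemma belongs to $\gin_\omega(I_\Acal)$.

\begin{Lemma}\label{walk}
Let $\Delta$ be the regular triangulation defined by $\omega$. Assume that $\ubf\in\Nset^n$ satisfies $|\ubf|_\tau\ge e(\tau)$ for all $\tau\in\Delta$. Then there are $\pbf,\qbf\in\Nset^n$ with
$$\pbf\le\ubf,\qquad A\pbf=A\qbf,\qquad \omega\cdot\qbf<\omega\cdot\pbf.$$
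\end{Lemma}

\begin{proof}
Choose $\theta\in\Rset^d$ so that $\theta+\Zset^d$ meets no linear hyperplane spanned by elements of $\Acal$. For a facet $\sigma$ put
$$\Omega_\sigma=(\theta+\Zset^d)\cap\Big\{\sum_{i\in\sigma}\xi_i\abf_i\ \Big|\ 0<\xi_i<1\Big\}.$$
This set has $e_\sigma$ elements. The sets $\Omega_\sigma$ are disjoint, so their union $\Omega$ has $e$ elements. Every point of $C\cap(\theta+\Zset^d)$ lies in the interior of the cone over exactly one facet $\sigma$. Taking integer parts of its coordinates, we can write it uniquely as
\begin{equation}\label{dec}
\sbf+A\qbf,\qquad \sbf\in\Omega_\sigma,\quad \qbf\in\Nset^n,\quad \supp\qbf\subseteq\sigma .
\end{equation}
The value of $g$ at this point is $g(\sbf)+\omega\cdot\qbf$.

We now assign to each $\sbf\in\Omega$ an index $i(\sbf)$ in such a way that
\begin{itemize}
\item[(a)] $i(\sbf)\notin\sigma$ if $\sbf\in\Omega_\sigma$;
\item[(b)] each index $i$ is assigned at most $u_i$ times.
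\end{itemize}
This is possible by Hall's marriage theorem. Indeed, let $\Omega'\subseteq\Omega$ be nonempty, and let $\tau$ be the intersection of the facets $\sigma$ for which $\Omega_\sigma$ meets $\Omega'$. Then $\sharp\Omega'\le e(\tau)$. The number of factors of $\xbf^\ubf$ that are allowed by (a) for at least one element of $\Omega'$ is $|\ubf|_\tau\ge e(\tau)$.

For $\sbf\in\Omega_\sigma$ use (\ref{dec}) to write
\begin{equation}\label{step}
\sbf+\abf_{i(\sbf)}=f(\sbf)+A\qbf(\sbf),\qquad f(\sbf)\in\Omega .
\end{equation}
The left side is a combination, with positive coefficients, of the vectors indexed by $\sigma\cup\{i(\sbf)\}$. By (a) this set is not a face of $\Delta$, so the combination does not have minimal weight. Therefore
\begin{equation}\label{gain}
g(f(\sbf))+\omega\cdot\qbf(\sbf)<g(\sbf)+\omega_{i(\sbf)}.
\end{equation}

The map $f$ of the finite set $\Omega$ to itself has a cycle $Z$. Let $p_i$ be the number of $\sbf\in Z$ with $i(\sbf)=i$, and let $\qbf=\sum_{\sbf\in Z}\qbf(\sbf)$. By (b) we have $\pbf\le\ubf$. Since $f$ permutes $Z$, summing (\ref{step}) over $Z$ gives $A\pbf=A\qbf$, and summing (\ref{gain}) gives $\omega\cdot\qbf<\omega\cdot\pbf$.
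\end{proof}

\begin{Corollary}\label{rad}
For every term order the following hold.
\begin{itemize}
\item[(i)] $\big(\sqrt{\gin(I_\Acal)}\,\big)^e\subseteq\gin(I_\Acal)$.
\item[(ii)] For every minimal generator $\xbf^\ubf$ of $\gin(I_\Acal)$ there is a face $\tau\in\Delta$ with $|\ubf|_\tau\le e(\tau)\le e$.
\end{itemize}
\end{Corollary}

\begin{proof}
A monomial in the radical has a factor outside every face. Hence a product of $e$ such monomials has at least $e$ factors outside every face, and it is not standard by Theorem \ref{main}. For (ii), divide $\xbf^\ubf$ by one of its variables and apply the theorem to the resulting standard monomial.
\end{proof}

To bound the remaining exponents we turn Theorem \ref{main} into a criterion for divisibility in $S$. We need a simple remark on volumes.

\begin{Remark}\label{psi}{\rm
Let $\mathcal Q$ be a $(d-1)$-dimensional polytope with vertices in $\Acal$ and of normalized volume $e'$. Let $\mathcal R$ be a family of $(d-2)$-simplices in the boundary of $\mathcal Q$, with vertices in $\Acal$ and with disjoint relative interiors. For $\rho\in\mathcal R$ let $\psi_\rho$ be the linear form $\bbf\mapsto\pm\det(\rho,\bbf)$, with the sign that makes it nonnegative on $\mathcal Q$. For $\abf\in\mathcal Q$, the number $\psi_\rho(\abf)$ is the normalized volume of the pyramid over $\rho$ with apex $\abf$. These pyramids lie in $\mathcal Q$ and have disjoint interiors. Hence
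$$0\le\sum_{\rho\in\mathcal R}\psi_\rho(\abf)\le e'\qquad\text{for all }\abf\in\mathcal Q.$$
}\end{Remark}

\begin{Proposition}\label{div}
Let $\bbf\in S$ and $\abf_i,\abf_j\in\Acal$. If $\bbf+\abf_j-\lambda\abf_i\in C$ for some real number $\lambda>e$, then $\bbf-\abf_i\in S$.
\end{Proposition}

\begin{proof}
Use a reverse lexicographic order in which $x_i$ is the last variable. As $x_i$ is a nonzerodivisor modulo $I_\Acal$, it is a nonzerodivisor modulo $\gin(I_\Acal)$. So every facet of $\Delta$ has the form $\sigma=\rho\cup\{i\}$. The simplex $\rho$ lies in the boundary of $\Pcal$, for otherwise it would belong to a second facet, and that facet would not contain $i$.

Assume that $\bbf-\abf_i\notin S$. Then the standard monomial $\xbf^\wbf$ in the fiber of $\bbf$ has $w_i=0$. By Theorem \ref{main} there is a face $\tau$ with $|\wbf|_\tau<e(\tau)$. Removing $i$ from $\tau$ changes neither side, so we may assume $i\notin\tau$.

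Let $\psi=\sum\psi_\rho$, the sum being over the simplices $\rho$ above that contain $\tau$. Then $\psi(\abf_i)=e(\tau)$ and $\psi(\abf_k)=0$ for $k\in\tau$. By Remark \ref{psi} we have $0\le\psi\le e$ on $\Acal$, and in particular $\psi\ge0$ on $C$. Thus
$$e\,|\wbf|_\tau\ \ge\ \psi(\bbf)\ \ge\ \lambda\psi(\abf_i)-\psi(\abf_j)\ >\ e\,\big(e(\tau)-1\big).$$
Since $|\wbf|_\tau$ is an integer, $|\wbf|_\tau\ge e(\tau)$. This is a contradiction.
\end{proof}

\begin{Theorem}\label{revlex}
Consider the reverse lexicographic order for any ordering of the variables, and let $\xbf^\ubf$ be a minimal generator of $\gin(I_\Acal)$. Then:
\begin{itemize}
\item[(i)] $u_i\le e$ for every $i$;
\item[(ii)] there is a set $\tau$ of at most $d-1$ indices with $|\ubf|_\tau\le e$.
\end{itemize}
In particular, a minimal Gr\"obner basis of $I_\Acal$ has degree at most $de$.
\end{Theorem}

\begin{proof}
Number the variables so that $x_1>\cdots>x_n$. Let $\xbf^\vbf$ be the standard monomial in the fiber of $\xbf^\ubf$. The two monomials have no common variable, since otherwise a proper divisor of $\xbf^\ubf$ would not be standard. Let $m$ be the largest index that occurs in one of them. As $\xbf^\ubf>\xbf^\vbf$, we have $v_m>0$ and $u_m=0$. Put $\Bcal=\{\abf_1,\dots,\abf_m\}$ and
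$$\bbf=A\vbf-\abf_m\in\Nset\Bcal .$$

Assume that $u_i>e$ for some $i$. The vector $\bbf+\abf_m-u_i\abf_i=A\ubf-u_i\abf_i$ lies in $\Nset\Bcal$, and the multiplicity of $\Bcal$ is at most $e$. Proposition \ref{div}, applied to $\Bcal$, gives $\bbf-\abf_i\in\Nset\Bcal$. Hence there is a monomial $\xbf^\wbf$ in the variables $x_1,\dots,x_m$ such that
$$\xbf^\ubf/x_i-x_m\xbf^\wbf\in I_\Acal .$$
The first term involves only $x_1,\dots,x_{m-1}$, so it is the leading term. This contradicts the minimality of $\xbf^\ubf$ and proves (i).

For (ii), take the face $\tau$ of Corollary \ref{rad}(ii). Since $u_n=0$, we may remove $n$ from $\tau$. Every facet of $\Delta$ has $d$ elements and contains $n$, so at most $d-1$ indices remain. Finally, $|\ubf|\le|\ubf|_\tau+(d-1)e\le de$.
\end{proof}

For generators of $I_\Acal$ both terms can be controlled. The following is the toric case of \cite[Conjecture 4.1]{St2} for the degree in each single variable.

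\begin{Corollary}\label{markov}
If $\xbf^\ubf-\xbf^\vbf$ belongs to a minimal generating set of $I_\Acal$, then $u_i\le e$ and $v_i\le e$ for all $i$.
\end{Corollary}

\begin{proof}
By symmetry it suffices to treat $\ubf$. Assume $u_i>e$, and choose $j$ with $v_j>0$. Proposition \ref{div} with $\bbf=A\vbf-\abf_j$ yields a monomial $M$ in the fiber of $\xbf^\ubf$ that is divisible by $x_ix_j$. Then
$$\xbf^\ubf-\xbf^\vbf=(\xbf^\ubf-M)+(M-\xbf^\vbf)\in x_iI_\Acal+x_jI_\Acal,$$
so the binomial is not a minimal generator.
\end{proof}

\begin{Example}{\rm
Let $e\ge2$ and $\Acal=\{(e-1,1),(e,0),(0,e)\}$, considered in the lattice it generates. Then $I_\Acal=(x_1^e-x_2^{e-1}x_3)$, and the reverse lexicographic initial ideal is $(x_1^e)$. So the constant $e$ is attained in Corollary \ref{rad}, in both parts of Theorem \ref{revlex}, and in Corollary \ref{markov}.
}\end{Example}

The next example shows that $e$ cannot be replaced by $e-c+1$ once $\Pcal$ is not a simplex, even if the vertices are the last variables.

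\begin{Example}\label{scroll}{\rm
Let $\ell\ge2$. Attach variables $y_0,y_1$ to the points $(1,0,0),(1,0,1)$, and variables $z_j$ to the points $(0,1,j)$ for $0\le j\le\ell$. This is a rational normal scroll with $e=\ell+1$ and $c=\ell$, so $e-c+1=2$. Take the reverse lexicographic order with
$$z_1>\cdots>z_{\ell-1}>y_0>y_1>z_0>z_\ell .$$
For $j\le\ell$ the fiber of $y_1^jz_0$ consists of the monomials $y_0^iy_1^{j-i}z_i$ with $0\le i\le j$. If $j<\ell$, the smallest of them is $y_1^jz_0$. If $j=\ell$, it is $y_0^\ell z_\ell$. Moreover $y_1^\ell$ is alone in its fiber. Hence $y_1^\ell z_0$ is a minimal generator of the initial ideal. It has degree $e$ and contains an exponent equal to $e-1$.
}\end{Example}

\section{Eisenbud-Goto bound}\label{B}

We now give two situations in which the total degree can be bounded without a factor depending on the dimension. Let $\Vcal\subseteq\Acal$ be the set of vertices of $\Pcal$, and write $r\Acal$ for the $r$-fold sum $\Acal+\cdots+\Acal$. When $\Pcal$ is a simplex, the first statement below is \cite[Theorem 1.1]{HS}, on which the bound of \cite{HHS} rests.

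\begin{Proposition}\label{vert}
We have $(e-c+1)\Acal=\Vcal+(e-c)\Acal$. Consequently, for a reverse lexicographic order in which the vertices are the last variables, every minimal generator of $\gin(I_\Acal)$ that involves no vertex has degree at most $e-c+1$.
\end{Proposition}

\begin{proof}
Take a regular triangulation with vertex set $\Vcal$. In the proof of Lemma \ref{walk} choose $\theta$ in the interior of $C$ and so small that two conditions hold. First, $\theta\in\Omega_{\sigma_0}$ for some facet $\sigma_0$. Second, a point $\bbf\in\Zset^d$ lies in $C$ if and only if $\bbf+\theta$ does. Put $\Gamma=\Omega-\theta$. This is a set of $e$ lattice points of $C$, and it contains $0$. By (\ref{dec}), every lattice point of $C$ is the sum of an element of $\Gamma$ and an element of $\Nset\Vcal$.

Consider the decomposition (\ref{dec}) of $\abf_i+\theta$. If $\qbf\ne0$, then comparing degrees shows that $\sbf=\theta$ and $A\qbf=\abf_i$, whence $i\in\sigma_0$. So $\Gamma$ contains the $c$ points $\abf_i$ with $i\notin\sigma_0$. Therefore
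$$\Gamma'=\Gamma\setminus(\Acal\cup\{0\})$$
has at most $e-c-1$ elements.

Let $r=e-c+1$ and $\bbf_1,\dots,\bbf_r\in\Acal$. We must show that $\bbf_1+\cdots+\bbf_r\in\Vcal+S$. If $r=1$, then $\Gamma$ would contain $c+1>e$ points, so $r\ge2$. Put $\sbf_1=\bbf_1$, and for $2\le j\le r$ choose $\sbf_j\in\Gamma$ with
$$\sbf_{j-1}+\bbf_j\in\sbf_j+\Nset\Vcal .$$
If $\sbf_j\in\Acal\cup\{0\}$ for some $j\ge2$, then $\bbf_1+\cdots+\bbf_j\in\sbf_j+\Nset\Vcal$. The left side has degree $j\ge2$, so it lies in $\Vcal+S$. Otherwise the $e-c$ points $\sbf_2,\dots,\sbf_r$ lie in $\Gamma'$, so $\sbf_i=\sbf_j$ for some $i<j$. Then $\bbf_{i+1}+\cdots+\bbf_j$ is a nonzero element of $\Nset\Vcal$. In both cases the claim follows.

Thus every monomial of degree $r$ in the non-vertex variables has in its fiber a monomial divisible by a vertex variable. The latter is smaller in the given order, so the former is not standard.
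\end{proof}

For $\bbf\in S$, join two monomials of the fiber of $\bbf$ if they have a common variable. Two monomials in the same connected component differ by an element of $(x_1,\dots,x_n)I_\Acal$. So the two terms of a minimal binomial generator lie in different components. We say that a point $\abf_i$ {\it occurs} in a component if $x_i$ divides one of its monomials.

\begin{Proposition}\label{outer}
Let $\Ucal$ and $\Wcal$ be the sets of points that occur in two different components of the fiber of $\bbf$. If at most one vertex of $\conv(\Ucal\cup\Wcal)$ belongs to $\Wcal$, then $\deg\bbf\le e$.
\end{Proposition}

\begin{proof}
The sets $\Ucal$ and $\Wcal$ are disjoint, and we may assume that $\Acal=\Ucal\cup\Wcal$. Then every monomial of the fiber is supported either on $\Ucal$ or on $\Wcal$. Put $k=\deg\bbf$ and $\mathcal Q=\conv\Ucal$, and assume that $k>e$.

If $\Wcal$ contains a vertex of $\Pcal$, call it $\abf_1$. In that case $\Pcal=\conv(\mathcal Q\cup\{\abf_1\})$. The polytope $\mathcal Q$ has dimension $d-1$. For otherwise it would be a facet of $\Pcal$, the vector $\bbf$ would lie in the cone over this facet, and $\abf_1$ could not occur in the fiber.

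Choose $\omega$ so that $\Delta$ is obtained as follows. Triangulate $\mathcal Q$ using points of $\Ucal$. If $\abf_1$ exists, add the pyramids with apex $\abf_1$ over the boundary simplices of $\mathcal Q$ visible from it. Give all other points of $\Wcal$ such large weights that they are not used.

Among the monomials of the fiber supported on $\Wcal$, let $\xbf^\vbf$ have the least weight. Write $\xbf^\vbf=x_j\xbf^\ubf$ for some variable $x_j$. We claim that $|\ubf|_\tau\ge e(\tau)$ for all $\tau\in\Delta$.

If $\tau$ contains no index of a point of $\Wcal$, then $|\ubf|_\tau=k-1\ge e$. Otherwise the only such index in $\tau$ is $1$. Let $e'<e$ be the normalized volume of $\mathcal Q$, so that $e(\tau)\le e-e'$. Let $\psi=\sum\psi_\rho$, summed over the visible boundary simplices, with $\psi_\rho\ge0$ on $\mathcal Q$. Then $\psi(\abf_1)=-(e-e')$, and $0\le\psi\le e'$ on $\mathcal Q$ by Remark \ref{psi}. Hence $\psi\le e'$ on all of $\Pcal$. Since $\bbf\in\Nset\Ucal$, we get
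$$0\le\psi(\bbf)\le-v_1(e-e')+(k-v_1)e' .$$
So $v_1\le ke'/e$, and $k-v_1\ge k(e-e')/e>e-e'$. It follows that
$$|\ubf|_\tau\ge k-v_1-1\ge e-e'\ge e(\tau),$$
which proves the claim.

Lemma \ref{walk} now gives $\pbf\le\ubf$ and $\qbf$ with $A\pbf=A\qbf$ and $\omega\cdot\qbf<\omega\cdot\pbf$. The monomial $\xbf^{\vbf-\pbf+\qbf}$ lies in the fiber of $\bbf$ and is divisible by $x_j$. It is therefore supported on $\Wcal$. Its weight is smaller than that of $\xbf^\vbf$, a contradiction.
\end{proof}

\begin{Remark}{\rm
The hypothesis of Proposition \ref{outer} holds for one of the two components whenever $\conv(\Ucal\cup\Wcal)$ has at most three vertices. In general both $\Ucal$ and $\Wcal$ may contain many vertices. The estimate above then bounds the star of each vertex, but only for a triangulation that depends on the vertex, while Lemma \ref{walk} needs a single triangulation. This is where our method stops short of the total degree bound $e$.
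}\end{Remark}

\end{document}
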